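\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Simple Proof of Efficient Sparse Recovery using High-Quality Expander Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jafarpour, Xu, Hassibi and Calderbank proved that a $k$-sparse signal, measured by an expander graph with expansion coefficient $1-\epsilon>\frac34$, is recovered exactly by at most $k/(1-4\epsilon)$ single-coordinate updates. The delicate point is that an update can spoil a correct coordinate. The known proof controls this by comparing the changing set of errors with the number of violated measurements throughout the run. In this paper we replace that comparison by one direct count: if $k$ coordinates outside the support were ever updated, then together with the support they would form a set that does not expand. The theorem then follows from three independent counts of a few lines each, for every $\epsilon<\frac14$, for every choice of updates, and with the same iteration bound. We compare the proof with the Sipser--Spielman analysis and with Viderman's decoder, from which the count is adapted. Finally, we note that the same proof tolerates any finite number of updates that write a wrong value.
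\end{abstract}

\section{Introduction}
In \textit{compressed sensing} one observes $y=A\hat x$, where $\hat x\in\mathbb R^n$ has at most $k$ nonzero entries and $A$ has only $m\ll n$ rows, and one wants to compute $\hat x$ quickly. Dense random matrices allow this by linear programming \cite{CT}. Adjacency matrices of \textit{expander graphs} allow it too \cite{BGIKS}, and they also admit much cheaper combinatorial decoders.

Xu and Hassibi \cite{XH} obtained such a decoder by carrying the bit-flipping algorithm of Sipser and Spielman \cite{SS} over to real signals. Jafarpour, Xu, Hassibi and Calderbank \cite{JXHC} showed that, with expansion above $\frac34$ and a matching threshold, it needs only $O(k)$ iterations. Their proof follows the scheme of \cite{SS}, which is the simplest analysis known to us. In this scheme the number of violated measurements has two jobs. It bounds the running time, and it is also played against a lower bound to keep the error sparse.

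Our main idea is that the second job is unnecessary. We look at the coordinates that are \textit{ever updated}, whether rightly or wrongly. A coordinate can join this set only if most of its measurements are already adjacent to the set or to the support of $\hat x$. Expansion stops such growth almost at once. Viderman \cite{Vid} uses this kind of count for a different decoder. Our contribution is the observation that it applies to the unmodified algorithm of \cite{JXHC} and decouples its analysis. The other two counts we need are the standard ones from \cite{SS,XH,JXHC}, and we prove them as well.

Section \ref{sec:prev} recalls the algorithm and the known proof. Section \ref{sec:res} gives the new proof and compares it with earlier work. Section \ref{sec:robust} applies it to faulty updates, and Section \ref{sec:conc} sums up.

\section{Previous result: $O(k)$ recovery}
\label{sec:prev}
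\subsection{Basic Definitions}
We view $A\in\{0,1\}^{m\times n}$ as a bipartite graph in which \textit{variable node} $j$ is adjacent to \textit{check node} $i$ when $A_{ij}=1$. For a set $X$ of variable nodes, $N(X)$ is the set of checks with a neighbor in $X$. Throughout, $k$ is an integer with $1\le k\le n$.

\begin{definition}[expander]
The graph is an $(l,1-\epsilon)$ \textit{expander} of left degree $d$ if each variable node has exactly $d$ neighbors and
\[
|N(X)|>(1-\epsilon)d|X|\qquad\text{whenever } 1\le|X|\le l .
\]
\end{definition}

For $1\le l\le n/2$ and $0<\epsilon<1$, such graphs exist with $d=O(\epsilon^{-1}\log\frac nl)$ and $m=O(\epsilon^{-2}\,l\log\frac nl)$; see \cite{BGIKS}. As in \cite{JXHC}, this standard fact supplies the number of measurements. The analysis of the algorithm does not use it.

\subsection{Recovery Algorithm}
Let $\hat x$ be the signal, $y=A\hat x$ its measurements, and $x$ the current estimate.

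\begin{definition}[gap, eligible pair]
The \textit{gap} of check $i$ is $(y-Ax)_i=\sum_j A_{ij}(\hat x_j-x_j)$. A pair $(j,g)$ with $g\ne0$ is \textit{eligible} if at least $(1-2\epsilon)d$ neighbors of variable node $j$ have gap $g$.
\end{definition}

\begin{algorithm}
\caption{The recovery algorithm of \cite{JXHC}}
\label{alg}
\begin{algorithmic}[1]
\STATE $x\leftarrow 0$
\WHILE{an eligible pair exists}
\STATE choose any eligible $(j,g)$ and add $g$ to $x_j$
\ENDWHILE
\STATE output $x$
\end{algorithmic}
\end{algorithm}

The condition $g\neq0$ is implicit in \cite{JXHC}, where the exit test is $Ax=y$. No pair is eligible when $Ax=y$, so the loop above makes the same updates, and it stops exactly when the original either exits or gets stuck. Showing that it stops with $x=\hat x$ therefore excludes both a stuck run and a wrong answer.

The main theorem of \cite{JXHC} says that on a $(3k,1-\epsilon)$ expander with $\epsilon<\frac14$ the algorithm recovers every $k$-sparse signal in $O(k)$ iterations. The bound obtained in its proof is $k/(1-4\epsilon)$. That proof has four parts.
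\begin{enumerate}
\item \textit{Progress:} a sparse nonzero error yields an eligible pair.
\item \textit{Gap elimination:} the number of nonzero gaps falls at each iteration.
\item \textit{Preservation:} the number of wrong coordinates changes by at most one per iteration, so it cannot pass $2k$ without equalling $2k$. At that moment the count behind progress forces more than $kd$ nonzero gaps, while gap elimination allows at most $kd$.
\item \textit{Full recovery:} sparse solutions of $Ax=y$ are unique, by an $\ell_1$ restricted isometry property or by a null-space lemma.
\end{enumerate}
We will use neither of the last two.

\section{Our results: Full Recovery by Confinement}
\label{sec:res}
\subsection{$O(k)$ iteration recovery from three independent counts}
We assume expansion only up to size $2k$, as later statements of the theorem do \cite{MT}. This covers the $(3k,1-\epsilon)$ expanders of \cite{JXHC}.

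\begin{theorem}[exact recovery in $O(k)$ iterations]
\label{main}
Let $0<\epsilon<\frac14$, let $A$ be the adjacency matrix of a $(2k,1-\epsilon)$ expander, and let $\hat x\in\mathbb R^n$ be $k$-sparse. Then every run of Algorithm \ref{alg} on $y=A\hat x$ stops after at most $k/(1-4\epsilon)$ iterations and outputs $\hat x$.
\end{theorem}

Fix a set $S$ of exactly $k$ variable nodes that contains the support of $\hat x$. Under the hypotheses of the theorem we prove three facts, none of which uses another:
\begin{itemize}
\item Few nodes outside $S$ are ever updated.
\item The algorithm cannot stop at a sparse nonzero error.
\item The algorithm stops soon.
\end{itemize}

\begin{lemma}[confinement]
\label{confine}
Every run updates fewer than $k$ distinct nodes outside $S$.
\end{lemma}
\begin{IEEEproof}
Otherwise let $j_1,\dots,j_k$ be the first $k$ such nodes, in order of first update, and put $U_r=S\cup\{j_1,\dots,j_r\}$, with $U_0=S$. Just before $j_r$ is first updated, both $x$ and $\hat x$ vanish outside $U_{r-1}$, so all checks with nonzero gap lie in $N(U_{r-1})$. At least $(1-2\epsilon)d\ge d/2$ neighbors of $j_r$ have nonzero gap, so at most $d/2$ lie outside $N(U_{r-1})$. The $2k$ nodes of $U_k$ therefore satisfy
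\[
|N(U_k)|\le kd+k\cdot\tfrac d2=\tfrac34\,d\,|U_k|,
\]
contrary to expansion.
\end{IEEEproof}

\begin{lemma}[progress]
\label{progress}
If $E=\{j:x_j\ne\hat x_j\}$ satisfies $1\le|E|\le2k$, then an eligible pair exists.
\end{lemma}
\begin{IEEEproof}
Let $p$ be the number of checks with exactly one neighbor in $E$. Counting the edges leaving $E$ gives $d|E|\ge 2|N(E)|-p$, so $p>(1-2\epsilon)d|E|$ by expansion. Hence some $j\in E$ is adjacent to more than $(1-2\epsilon)d$ of these checks, and each of them has gap $\hat x_j-x_j\ne0$.
\end{IEEEproof}

\begin{lemma}[gap elimination]
\label{time}
Every run has at most $k/(1-4\epsilon)$ iterations.
\end{lemma}
\begin{IEEEproof}
At the start at most $|N(S)|\le kd$ gaps are nonzero. An iteration cancels at least $(1-2\epsilon)d$ nonzero gaps and changes at most $2\epsilon d$ other gaps. So it lowers the number of nonzero gaps by at least $(1-4\epsilon)d$.
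\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
By Lemma \ref{time} the run stops within the stated bound. Its output can differ from $\hat x$ only on $S$ and on updated nodes, which by Lemma \ref{confine} are fewer than $2k$ in all. No pair is eligible at the end, so Lemma \ref{progress} gives $x=\hat x$.
\end{IEEEproof}

\textbf{Remark:} The bound is $2k$ for $\epsilon=\frac18$ and tends to $k$ as $\epsilon\to0$. The theorem applies to every graph with the stated expansion, random or explicit. In particular, for $k\le n/4$ it gives recovery from $O(\epsilon^{-2}k\log\frac nk)$ measurements.

\subsection{Comparison with the Sipser--Spielman approach}
The proof in \cite{JXHC} can be shortened without a new idea, since its uniqueness step already follows from progress and preservation. What remains is the argument of \cite{SS}, of which \cite[Sec.~II-C]{Zum} gives a one-paragraph account for binary codes. This is the fair benchmark. It shares Lemmas \ref{progress} and \ref{time} with our proof, and our gain over it lies in logical structure more than in length.

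Preservation is a compound step. It follows an error set that both grows and shrinks, and it finds a moment at which that set has size exactly $2k$. It then draws a lower bound on the number of nonzero gaps from the proof of one lemma and an upper bound from the proof of the other. Lemma \ref{confine} needs none of these ingredients. It adds up neighborhoods and compares the total with the definition of an expander. As a result, unique neighbors are counted only for the output, and nonzero gaps are counted only for the running time.

The simpler lemma also has the stronger conclusion. Preservation says that the error is supported on fewer than $2k$ nodes at each time. Confinement says that one set of fewer than $2k$ nodes serves for all times.

\subsection{Comparison with envelope and closure arguments}
The closest source for Lemma \ref{confine} is Viderman's decoder \cite{Vid}; see also \cite[App.~A]{KLW}. That decoder grows an envelope of suspicious variables, admitting a variable when most of its checks are already suspicious, and then decodes the envelope as a set of erasures. The size of the envelope is bounded by the same kind of count as ours. Chen, Cheng, Li and Ouyang \cite{CCLO} simplify that bound by placing the true errors first, as we do with $S$. Here no envelope is computed and there is no erasure phase, so we never have to prove that a computed set captures the support.

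Related counts occur in the analysis of linear programming decoding \cite{FMSSW} and in the closure operation of proof complexity (see \cite[Sec.~3.2]{dRNRS} and its references). The set of all positions touched by a flipping decoder is studied for quantum codes in \cite{FGL}, where its size is controlled through the decrease of the syndrome. We are not aware of an earlier proof of Theorem \ref{main} by confinement.

\section{Faulty updates and robust recovery}
\label{sec:robust}
Since correctness no longer rests on the number of nonzero gaps going down, the proof survives when that number goes up. Call an iteration \textit{faulty} if it chooses an eligible pair $(j,g)$ but then writes an arbitrary real number into $x_j$. Gaps are still computed exactly from the stored $x$.

\begin{corollary}[faulty updates]
Under the hypotheses of Theorem \ref{main}, a run with $f<\infty$ faulty iterations has at most $(k+2\epsilon f)/(1-4\epsilon)$ other iterations, and it outputs $\hat x$.
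\end{corollary}
\begin{IEEEproof}
In a faulty iteration at most $2\epsilon d$ neighbors of $j$ had gap zero, so the number of nonzero gaps rises by at most $2\epsilon d$. The count in Lemma \ref{time} now gives the stated bound. The proofs of Lemmas \ref{confine} and \ref{progress} do not depend on the values written, so the output is $\hat x$ as before.
\end{IEEEproof}

\textbf{Remark:} Here $f$ may be arbitrarily large compared with $k$. The preservation argument would have only the upper bound $kd+2\epsilon df$ on the number of nonzero gaps, and for large $f$ this gives no contradiction.

\section{Conclusion}
\label{sec:conc}
We proved the recovery theorem of \cite{JXHC} directly from the definition of an expander, with the same algorithm, range of $\epsilon$ and iteration bound. One count says where the algorithm can go, a second says where it can stop, and a third says how long it takes. Table \ref{table} lists the ingredients of the earlier proofs that are no longer needed.

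\begin{table}[!t]
\caption{Ingredients used to prove that the output is correct}
\label{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Ingredient & \cite{JXHC} & \cite{SS,Zum} & Here\\
\hline
Separate uniqueness theorem & Yes & No & No\\
Lower bound on number of nonzero gaps & Yes & Yes & No\\
Decrease of number of nonzero gaps & Yes & Yes & No\\
Error size followed through the run & Yes & Yes & No\\
Unique-neighbor count & Yes & Yes & Yes\\
Neighborhood of the updated nodes & No & No & Yes\\
\hline
\end{tabular}
\end{table}

\end{document}
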